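\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ur}{{\underline r}}
\DeclareMathOperator{\Tr}{Tr}

\title{The It\=o--Wentzell chain rule for flows of conditional laws:\\ a proof by integration by parts}
\author{Claude}
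\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the It\=o--Wentzell formula of Fadle, Talbi \& Touzi for flows of conditional laws of continuous semimartingales. Taylor's formula in one real variable writes each increment in the measure argument, up to a small error, as the conditional expectation of a product of two semimartingales. The bracket of the two factors contains all three second order terms of the formula, and dominated convergence ends the proof. We also show by an example that the almost sure continuity of the derivatives of the random field, originally stated as a conclusion, has to be a hypothesis.
\end{abstract}

\noindent{\small\textbf{AMS classification:} 60H05, 60H30, 60G57, 49N80.}

\section{Introduction}

Let $X$ be a continuous semimartingale, scalar in this introduction, and let $\mu_t$ be the law of $X_t$ given a $\sigma$-algebra $\Gc$ which represents a common noise. Let $U$ be a $\Gc$-measurable random field on the Wasserstein space with dynamics $\dd U_t(m)=\theta_t(m)\dd S_t$, where $S$ is another continuous semimartingale. The It\=o--Wentzell chain rule reads
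\begin{align}
U_T(\mu_T)-U_0(\mu_0)
&=\int_0^T\!\theta_r(\mu_r)\dd S_r
+\E^0\Big[\int_0^T\!\partial_\mu U_r(\mu_r,X_r)\dd X_r+\partial_\mu\theta_r(\mu_r,X_r)\dd\langle X,S\rangle_r\Big]\nonumber\\
&\quad+\frac12\,\E^0\Big[\int_0^T\!\partial_x\partial_\mu U_r(\mu_r,X_r)\dd\langle X\rangle_r
+\partial^2_\mu U_r(\mu_r,X_r,\hat X_r)\dd\langle X,\hat X\rangle_r\Big].
\label{eq:intro}
\end{align}
Here $\partial_\mu$ is the Lions derivative, $\E^0:=\E[\,\cdot\,|\Gc]$, and $\hat X$ is a conditionally independent copy of $X$.

Formulas of this type have mostly been proved in three ways. Projection on empirical measures, as in Chassagneux, Crisan \& Delarue \cite{CCD} and Carmona \& Delarue \cite{CD}, was combined with the finite dimensional It\=o--Wentzell formula by dos Reis \& Platonov \cite{dRP}, who obtained \eqref{eq:intro} in a Brownian setting. Approximation by cylindrical functions is used by Guo, Pham \& Wei \cite{GPW}, by Guo \& Zhang \cite{GZ} for conditional laws, and by Liu \& Zhang \cite{LZ} for random fields. Time discretization, used by Buckdahn, Li, Peng \& Rainer \cite{BLPR}, is the method by which Fadle, Talbi \& Touzi \cite{FTT} obtained \eqref{eq:intro} for general continuous semimartingales; Talbi \& Touzi \cite{TT} continue that work. The papers \cite{GPW,GZ,LZ,TT} allow for jumps, which we do not consider.

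The proof in \cite{FTT} is the most direct one that we know, and the closest to ours. It expands an increment successively in the measure, in $x$, in the measure again, in $\hat x$, and in time. This produces five sums, whose limits are then identified in turn. Three of them are weighted quadratic covariations, and require a convergence lemma proved by fourth moment estimates. Our purpose is to show that these sums need not be formed. Write $Y:=(X,\hat X)$, $U':=\partial_\mu U$ and $U'':=(\partial_x\partial_\mu U,\partial_\mu^2U)$, and let $[s,t]$ be an interval of a fine partition.
\begin{itemize}
\item Expand $U_t$ along the conditional laws of $X_s+\lambda(X_t-X_s)$, as a function of the real variable $\lambda$. This gives
\[
U_t(\mu_t)-U_t(\mu_s)\approx\E^0\big[(X_t-X_s)V_t\big],
\qquad V_r:=U'_r(\mu_s,X_s)+\tfrac12U''_s(\mu_s,Y_s)(Y_r-Y_s).
\]
\item The time index runs in $U'$ and is frozen in $U''$. Hence $V$ is a semimartingale on $[s,t]$ with
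$\dd V_r=\partial_\mu\theta_r(\mu_s,X_s)\dd S_r+\frac12U''_s(\mu_s,Y_s)\dd Y_r$.
\item Integrate the product $(X-X_s)V$ by parts. The integral $\int V\dd X$ gives the $\dd X$ term of \eqref{eq:intro}, the bracket $\langle X,V\rangle$ gives its three second order terms at once, and the integrand of $\int(X-X_s)\dd V$ tends to zero.
\end{itemize}
After summation, these are integrals against integrators which do not depend on the partition, and a single dominated convergence lemma handles all of them. We use no approximation of the field, no limit theorem for weighted quadratic variations, no stochastic Fubini theorem, and no It\=o or It\=o--Wentzell formula beyond the product rule. As a by-product, the quadratic variation of $X$ only has to be integrable, rather than square integrable.

The ingredients are classical, and our contribution is their arrangement around the process $V$. Separating the increment of the field from that of its argument is the starting point of Kunita \cite{Kunita} and of \cite{FTT}. Expansions along a segment of random variables appear in \cite{BLPR}, and to any order in Delarue \& Salkeld \cite{DS}. The product rule is also the source of the Wentzell correction in the finite dimensional proofs by mollification, see Krylov \cite{Krylov}. Writing a sum of squared increments as a bracket plus a stochastic integral is a textbook device.

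One reservation is needed. Read literally, \cite[Theorem 4.2]{FTT} is false in two respects. The law $\mu_t$ and the expectation $\E^0$ must refer to the same $\sigma$-algebra, and the pathwise smoothness of $U$ does not follow from that of its coefficients. We prove the theorem with these two corrections. Remark \ref{rem:compare} compares the statements, and we give a counterexample for each point.

Section \ref{sec:not} fixes the notations and states two elementary lemmas, which are proved in the Appendix. Section \ref{sec:Ito} introduces the conditional laws and states the chain rule for a deterministic map. Section \ref{sec:IW} contains the main theorem, its proof, and two examples.

\section{Notations}\label{sec:not}

We work on $[0,T]$, on a space $(\Omega,\Fc,\F,\PP)$ satisfying the usual conditions. We are given a complete $\sigma$-algebra $\Gc\subset\Fc$, and $\E^0\xi:=\E[\xi|\Gc]$ is defined whenever $\E^0|\xi|<\infty$ a.s. For matrices, $a\!:\!b:=\sum_{i,j}a_{ij}b_{ij}$. For vector semimartingales, $\langle X,Y\rangle$ is the matrix with entries $\langle X^i,Y^j\rangle$. If $Z=Z_0+B+N$ is a continuous semimartingale with finite variation part $B$ and local martingale part $N$, we denote by $\|Z\|$ the random variable
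\[
\|Z\|:=|B|_{\rm TV}+(\Tr\langle N\rangle_T)^{1/2}.
\]
The facts from stochastic calculus that we use are all in Revuz \& Yor \cite[Chapters II and IV]{RY}. The first lemma is the usual dominated convergence theorem for stochastic integrals, in conditional form.

\begin{lemma}\label{lem:DCT}
Let $Z$ be a scalar continuous semimartingale, and let $H^n,H$ be progressively measurable. Suppose that a.s., $H^n_t\to H_t$ and $\sup_n|H^n_t|\le\Gamma h_t$ for all $t$, where $\Gamma$ is finite and $\Gc$-measurable, and $h\ge0$ is continuous, adapted and nondecreasing with $\E[h_T\|Z\|]<\infty$. Then the integrals $I_n:=\int_0^TH^n\dd Z$ and $I:=\int_0^TH\dd Z$ satisfy $\E^0|I_n|+\E^0|I|<\infty$ a.s., and
\[
|I_n-I|+\E^0|I_n-I|\longrightarrow0\quad\text{in probability.}
\]
\end{lemma}

The set $\Pc_2$ of probability measures on $\R^d$ with finite second moment carries the $2$-Wasserstein distance. A linear derivative of $f:\Pc_2\to\R$ is a map $\delta_mf(m,x)$, of quadratic growth in $x$ locally uniformly in $m$, such that
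\[
f(m_1)-f(m_0)=\int_0^1\!\!\int\delta_mf(m_a,x)\,(m_1-m_0)(\dd x)\dd a,
\qquad m_a:=(1-a)m_0+am_1,
\]
and $\delta^2_mf(m,x,\hat x)$ is a linear derivative of $\delta_mf(\cdot,x)$. We write $f\in\Cc^2$ if $\delta_mf$, $\partial_x^2\delta_mf$, $\delta_m^2f$ and $\partial_x\partial_{\hat x}\delta_m^2f$ exist and are jointly continuous. For $y=(x,\hat x)\in\R^{2d}$, we then set
\[
f'(m,x):=\partial_x\delta_mf(m,x)\in\R^d,
\qquad
f''(m,y):=\big(\partial_x^2\delta_mf(m,x),\ \partial_x\partial_{\hat x}\delta_m^2f(m,x,\hat x)\big)\in\R^{d\times2d}.
\]
The maps $f$ and $f'$ are continuous as well, the latter by Taylor's formula in $x$.

Let $\xi_0,\xi_1$ be random variables with laws $m_0,m_1\in\Pc_2$, and $\xi_b:=(1-b)\xi_0+b\xi_1$. If $f''(m_a,y)$ is bounded in $(a,y)$, then
\begin{align}
f(m_1)-f(m_0)&=\int_0^1\!\!\int_0^1\E\big[f'(m_a,\xi_b)\cdot(\xi_1-\xi_0)\big]\dd b\dd a,\label{eq:mv1}\\
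f'(m_1,x)-f'(m_0,x)&=\int_0^1\!\!\int_0^1\E\big[\partial_x\partial_{\hat x}\delta_m^2f(m_a,x,\xi_b)(\xi_1-\xi_0)\big]\dd b\dd a.\label{eq:mv2}
\end{align}
Indeed, \eqref{eq:mv1} is the definition of $\delta_mf$, with $\delta_mf(m_a,\xi_1)-\delta_mf(m_a,\xi_0)$ written as an integral in $b$. For \eqref{eq:mv2}, do the same with the map $\eps^{-1}[\delta_mf(\cdot,x+\eps e_i)-\delta_mf(\cdot,x)]$, where $(e_i)$ is the canonical basis, and let $\eps\to0$ by bounded convergence.

\begin{lemma}\label{lem:Taylor}
Let $f\in\Cc^2$.

{\rm(i)} Let $\xi,\eta$ be square integrable, and let $(\hat\xi,\hat\eta)$ be an independent copy of $(\xi,\eta)$. Suppose that the laws $m^\lambda$ of $\xi+\lambda\eta$, $\lambda\in[0,1]$, lie in a convex set $K$ such that $f''$ is bounded on $K\times\R^{2d}$. Then
\[
f(m^1)-f(m^0)=\E\Big[\eta\cdot\Big(f'(m^0,\xi)+\int_0^1(1-\lambda)f''(m^\lambda,\xi+\lambda\eta,\hat\xi+\lambda\hat\eta)\binom{\eta}{\hat\eta}\dd\lambda\Big)\Big].
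\]

{\rm(ii)} If $|f|\le C$ and $|f''|\le C$ everywhere, then $|f'(m,x)|\le C\big(3+|x|+\int|z|\,m(\dd z)\big)$.
\end{lemma}

\section{It\=o's formula}\label{sec:Ito}

Let $X=X_0+A+M$ and $\hat X$ be continuous $\R^d$-valued semimartingales, $M$ being the martingale part of $X$. Thus $\Omega$ is already the enlarged space which carries the copy $\hat X$; Section \ref{sec:compatible} recalls how to build it. We set
\[
Y:=(X,\hat X),\qquad\mu_t:=\mathcal L(X_t|\Gc),\qquad\zeta_t:=1+\sup_{s\le t}|Y_s|.
\]

\begin{assumption}\label{ass:X}
{\rm(I1)} Given $\Gc$, the processes $X$ and $\hat X$ are independent and have the same law. The flow $\mu$ is $\F$-adapted.

{\rm(I2)} $Y_0$ and $\|Y\|$ are square integrable.
\end{assumption}

Fix a regular conditional law $Q$ of the path $X$ given $\Gc$, so that $Q\otimes Q$ is the conditional law of $Y$. Let $Y^\lambda_{s,t}:=Y_s+\lambda(Y_t-Y_s)$, let $\mu^\lambda_{s,t}$ be the law of $X_s+\lambda(X_t-X_s)$ under $Q$, and choose the version $\mu_t=\mu^0_{t,t}$. We have $\zeta_T\in\LL^2$ by Doob's inequality. Dominated convergence under $Q$ then shows that $(s,t,\lambda)\mapsto\mu^\lambda_{s,t}\in\Pc_2$ is a.s.\ continuous.

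\begin{theorem}\label{thm:Ito}
Under Assumption \ref{ass:X}, every $u\in\Cc^2$ with bounded $u''$ satisfies
\[
u(\mu_T)-u(\mu_0)=\E^0\Big[\int_0^Tu'(\mu_r,X_r)\cdot\dd X_r+\frac12u''(\mu_r,Y_r):\dd\langle X,Y\rangle_r\Big],\quad\text{a.s.}
\]
\end{theorem}

This is the case $U_t\equiv u$ of Theorem \ref{thm:IW} below, which we prove directly.

\section{It\=o--Wentzell's formula}\label{sec:IW}

Let $D$ be a continuous adapted process of finite variation and $L$ a continuous martingale, both vector valued. With $S:=(D,L)$ and $\theta:=(\phi,\psi)$, we consider an adapted random field such that, for each $m\in\Pc_2$,
\begin{equation}\label{eq:U}
U_t(m)=U_0(m)+\int_0^t\phi_r(m)\cdot\dd D_r+\int_0^t\psi_r(m)\cdot\dd L_r=U_0(m)+\int_0^t\theta_r(m)\cdot\dd S_r.
\end{equation}
We denote by $\theta'$ the matrix whose $j$-th column is $(\theta^j)'$, and similarly for $\psi'=\partial_x\delta_m\psi$.

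\begin{assumption}\label{ass:U}
{\rm(IW1)} Each process $\theta^j(m)$ is progressively measurable, and each map $\theta^j_t$ is in $\Cc^2$. The maps $\theta^j_t$ and $(\theta^j_t)''$ are bounded, uniformly in $(t,\omega)$.

{\rm(IW2)} $|D|_{\rm TV}$ and $\langle L\rangle_T$ are bounded.

{\rm(IW3)} The field $U$ is $\Gc$-measurable. Almost surely, $U_t\in\Cc^2$ for all $t$, and $U',U''$ are jointly continuous in all their variables, time included.

{\rm(IW4)} For each compact $K\subset\Pc_2$, $U''$ is a.s.\ bounded on $[0,T]\times K\times\R^{2d}$.
\end{assumption}

\begin{theorem}\label{thm:IW}
Under Assumptions \ref{ass:X} and \ref{ass:U}, the following holds.

{\rm(i)} At each fixed $(m,x,\hat x)$, the derivatives of $U$ are semimartingales, with
\begin{equation}\label{eq:dU}
U'_t=U'_0+\int_0^t\theta'_r\dd S_r,\qquad U''_t=U''_0+\sum_j\int_0^t(\theta^j_r)''\dd S^j_r.
\end{equation}
The analogous identities hold for $\delta_mU$ and $\delta_m^2U$, when linear derivatives are normalized to vanish at $x=0$ and at $\hat x=0$.

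{\rm(ii)} Almost surely,
\begin{align}
U_T(\mu_T)-U_0(\mu_0)&=\int_0^T\phi_r(\mu_r)\cdot\dd D_r+\psi_r(\mu_r)\cdot\dd L_r
+\E^0\Big[\int_0^T\partial_x\delta_m\psi_r(\mu_r,X_r):\dd\langle M,L\rangle_r\Big]\nonumber\\
&\quad+\E^0\Big[\int_0^T\partial_x\delta_mU_r(\mu_r,X_r)\cdot\dd X_r+\frac12\partial_x^2\delta_mU_r(\mu_r,X_r):\dd\langle X\rangle_r\Big]\nonumber\\
&\quad+\E^0\Big[\int_0^T\frac12\partial_x\partial_{\hat x}\delta_m^2U_r(\mu_r,X_r,\hat X_r):\dd\langle X,\hat X\rangle_r\Big].\label{eq:IW}
\end{align}
\end{theorem}

\begin{proof}
\emph{Step 1: the derivatives of the field.} Let $\delta_{\{x\}}$ be the Dirac mass at $x$, and set
\[
\nabla^\eps_if(m,x):=\eps^{-2}\Big[f\big((1-\eps)m+\eps\delta_{\{x+\eps e_i\}}\big)-f\big((1-\eps)m+\eps\delta_{\{x\}}\big)\Big],\qquad\eps=1/n.
\]
In \eqref{eq:mv1}, take $(\xi_0,\xi_1)=(x,x+\eps e_i)$ with probability $\eps$, and $\xi_0=\xi_1\sim m$ otherwise. This shows that $\nabla_i^\eps f(m,x)$ is an average of values of the $i$-th component of $f'$, at points which tend uniformly to $(m,x)$. Since $\nabla^\eps_i$ involves only two values of $f$, it commutes with the integral in \eqref{eq:U}. The resulting integrands are uniformly bounded by Lemma \ref{lem:Taylor}(ii), so Lemma \ref{lem:DCT} gives the first identity of \eqref{eq:dU} as $\eps\to0$.

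Apply to this identity an ordinary difference quotient in $x$, or the quotient $\nabla^\eps_k$ at $(m,\hat x)$ together with \eqref{eq:mv2}. As $\theta''$ is bounded, the same passage to the limit gives the two blocks of the second identity. The normalized linear derivatives are $\int_0^1f'(m,ax)\cdot x\dd a$ and $\int_0^1\!\int_0^1x\cdot\partial_x\partial_{\hat x}\delta_m^2f(m,ax,b\hat x)\hat x\dd a\dd b$, so for them we use Riemann sums in place of quotients. This proves (i). It also shows that the derivatives of $U$ and $\theta$ inherit the measurability properties of $U$ and $\theta$.

For $s\le t$, we may now insert $\Fc_s$-measurable arguments:
\begin{equation}\label{eq:subst}
(U_t-U_s)(\mu_s)=\int_s^t\theta_r(\mu_s)\cdot\dd S_r,\qquad
(U'_t-U'_s)(\mu_s,X_s)=\int_s^t\theta'_r(\mu_s,X_s)\dd S_r.
\end{equation}
Indeed, these identities hold for countably valued $\Fc_s$-measurable arguments. Choose such arguments within distance $1/n$ of $(\mu_s,X_s)$, and use Lemmas \ref{lem:Taylor}(ii) and \ref{lem:DCT} again.

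\medskip
\noindent\emph{Step 2: Taylor's formula.} By the de la Vall\'ee Poussin criterion, $\E[\Phi(\zeta_T)]<\infty$ for some continuous nondecreasing $\Phi\ge0$ with $\Phi(z)/z^2\to\infty$ as $z\to\infty$. The sets $K_k:=\{m:\int\Phi(|x|)\,m(\dd x)\le k\}$ are convex and compact in $\Pc_2$. All the $\mu^\lambda_{s,t}$ lie in $K_\kappa$, for the random integer $\kappa:=\lceil\E^0\Phi(\zeta_T)\rceil$. By (IW3) and (IW4),
\[
\Gamma:=1+\sup\Big\{\int|x|\,m(\dd x)+|U'_t(m,0)|+|U''_t(m,y)|\ :\ t\le T,\ m\in K_\kappa,\ y\in\R^{2d}\Big\}
\]
is $\Gc$-measurable and a.s.\ finite.

Let $t_i:=iT/n$. For $r\in(t_i,t_{i+1}]$, write $\ur:=t_i$, $\Delta X_r:=X_r-X_\ur$, $\Delta Y_r:=Y_r-Y_\ur$, and
\[
\alpha^n_r:=\theta'_r(\mu_\ur,X_\ur),\qquad
\beta^n_r:=\tfrac12U''_\ur(\mu_\ur,Y_\ur),\qquad
V^n_r:=U'_r(\mu_\ur,X_\ur)+\beta^n_r\,\Delta Y_r.
\]
Fix an interval $(s,t]=(t_i,t_{i+1}]$. As $U_t$ is $\Gc$-measurable, Lemma \ref{lem:Taylor}(i) applies under $Q\otimes Q$ with $f=U_t$, $\xi=X_s$, $\eta=\Delta X_t$ and $K=K_\kappa$. It yields
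\begin{equation}\label{eq:taylor}
\big|U_t(\mu_t)-U_t(\mu_s)-\E^0[\Delta X_t\cdot V^n_t]\big|\le\E^0\big[\eps_n|\Delta Y_t|^2\big],
\end{equation}
where
\[
\eps_n:=\sup\big\{|U''_v(\mu^\lambda_{r,v},Y^\lambda_{r,v})-U''_r(\mu_r,Y_r)|\ :\ |v-r|\le T/n,\ \lambda\in[0,1]\big\}\le2\Gamma.
\]
The map $(r,v,\lambda)\mapsto U''_v(\mu^\lambda_{r,v},Y^\lambda_{r,v})$ is a.s.\ continuous on a compact set, so $\eps_n\to0$ a.s.

\medskip
\noindent\emph{Step 3: integration by parts.} By \eqref{eq:subst}, $\dd V^n=\alpha^n\dd S+\beta^n\dd Y$ on $(s,t]$. Therefore $\Delta X_t\cdot V^n_t=J^n_t-J^n_s$, where $J^n_0:=0$ and
\[
\dd J^n:=V^n\cdot\dd X+\alpha^n:\dd\langle X,S\rangle+\beta^n:\dd\langle X,Y\rangle+\Delta X\cdot(\alpha^n\dd S+\beta^n\dd Y).
\]
Combining \eqref{eq:taylor} with the first identity of \eqref{eq:subst} and summing over the intervals, we get
\begin{equation}\label{eq:sum}
\Big|U_T(\mu_T)-U_0(\mu_0)-\int_0^T\theta_r(\mu_\ur)\cdot\dd S_r-\E^0[J^n_T]\Big|
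\le\E^0\big[\eps_n\Tr\langle Y\rangle_T\big]+4\Gamma\,\E^0\Big|\int_0^T\Delta Y\cdot\dd Y\Big|,
\end{equation}
because $\sum_{i=1}^n|\Delta Y_{t_i}|^2=\Tr\langle Y\rangle_T+2\int_0^T\Delta Y\cdot\dd Y$, again by the product rule.

\medskip
\noindent\emph{Step 4: dominated convergence.} By continuity, a.s.\ for all $r\in(0,T]$,
\[
\big(\theta_r(\mu_\ur),\,V^n_r,\,\alpha^n_r,\,\beta^n_r,\,\Delta Y_r\big)\longrightarrow
\big(\theta_r(\mu_r),\,U'_r(\mu_r,X_r),\,\theta'_r(\mu_r,X_r),\,\tfrac12U''_r(\mu_r,Y_r),\,0\big).
\]
For a constant $C$, we also have $|\theta|+|\beta^n|\le C\Gamma$, $|V^n|+|\alpha^n|\le C\Gamma\zeta$ and $|\Delta Y|\le2\zeta$, the bound on $\alpha^n$ coming from Lemma \ref{lem:Taylor}(ii). So each integrand in \eqref{eq:sum} is bounded by a multiple of $\Gamma h$, with $h$ as follows:
\[
\begin{array}{l|cccc}
\text{integrator }Z & S & Y & \langle X,S\rangle & \langle X,Y\rangle\\ \hline
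h & \zeta^2 & \zeta & \zeta & 1\\
\|Z\|\text{ belongs to} & \LL^\infty & \LL^2 & \LL^2 & \LL^1
\end{array}
\]
The last row follows from (IW2), (I2) and the Kunita--Watanabe inequality. In each column $\E[h_T\|Z\|]<\infty$, so Lemma \ref{lem:DCT} applies, componentwise, to every integral in \eqref{eq:sum}. Finally, $\E^0[\eps_n\Tr\langle Y\rangle_T]\to0$ by conditional dominated convergence. In the limit, \eqref{eq:sum} becomes
\begin{align*}
U_T(\mu_T)-U_0(\mu_0)=\int_0^T\theta_r(\mu_r)\cdot\dd S_r+\E^0\Big[\int_0^T&U'_r(\mu_r,X_r)\cdot\dd X_r+\theta'_r(\mu_r,X_r):\dd\langle X,S\rangle_r\\
&+\tfrac12U''_r(\mu_r,Y_r):\dd\langle X,Y\rangle_r\Big].
\end{align*}
This is \eqref{eq:IW}, since $\langle X,S\rangle=(0,\langle M,L\rangle)$ and $\langle X,Y\rangle=(\langle X\rangle,\langle X,\hat X\rangle)$.
\end{proof}

\begin{remark}\label{rem:compare}
Theorem 4.2 of \cite{FTT} corresponds to $\Gc=\Fc^0_T\vee\sigma(D,L)$, for a sub-filtration $\F^0$ of $\F$. The iterated expectation $\E^0\hat\E^0$ used there equals $\E^0$ by the tower property. Conditions (I2), (IW1), (IW2) and (IW4) follow from the hypotheses of \cite{FTT}, which require in addition that $\langle M\rangle_T\in\LL^2$, that $U_0$ be bounded, and that $U'$ be bounded in $x$. The rest of our setting calls for three comments.

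(a) That $\mu$ is adapted, and that $X$ and $\hat X$ are semimartingales in one filtration, is tacit in \cite{FTT}. This is what gives a meaning to the It\=o integrals and to $\langle X,\hat X\rangle$ in \eqref{eq:IW}. We impose no further compatibility between $\Gc$ and $\F$.

(b) In \cite{FTT}, $\mu_t$ is introduced as the law of $X_t$ given $\Fc^0_T$, but the proof uses it as the law given $\Gc$, and treats $U$ as $\Gc$-measurable. We follow the proof, since the formula fails with two different conditionings. For instance, let $\Fc^0_T$ be trivial, $X=L$ a Brownian motion, $D=0$, $\theta=0$ and $U_t(m)=\int\sin x\,m(\dd x)$. The formula would then read $0=\sin X_T$. Corollary \ref{cor:copies} gives the correct formula if one prefers to keep $\mu_t=\mathcal L(X_t|\Fc^0_T)$.

(c) The pathwise smoothness in (IW3) is a conclusion in \cite[Theorem 4.2(i)]{FTT}. It does not follow from the hypotheses made there, see Section \ref{sec:counter}. By assuming it, we exclude only cases in which that conclusion is false. Smoothness of the field is also a hypothesis of the finite dimensional theorem, see \cite{Kunita} or \cite[Section 2.2]{dRP}. Without it, Step 1 still shows that the derivatives exist as limits in probability of difference quotients and are given by \eqref{eq:dU}. They are then continuous in probability by Lemma \ref{lem:DCT}.
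\end{remark}

\subsection{Examples}

\subsubsection{Compatible common noise}\label{sec:compatible}

Start from a space carrying $X$ and $U$, with $X_0,\|X\|\in\LL^2$. Let $\F^0\subset\F$ satisfy the usual compatibility condition: $\Fc_t$ and $\Fc^0_T$ are independent given $\Fc^0_t$, for all $t$. This holds when $\F^0$ is generated by an $\F$-Brownian motion. Then $\mu_t:=\mathcal L(X_t|\Fc^0_T)$ is adapted.

We use a standard construction, see \cite{GZ} for a variant. Extend the space by two paths $\Xi^j=(X^j_0,A^j,M^j)$, $j=1,2$, which given $\Fc$ are drawn independently from the conditional law of $\Xi:=(X_0,A,M)$ given $\Fc^0_T$. Add them to the filtration, and set $X^j:=X_0^j+A^j+M^j$.

Let $s\le t$, let $\xi$ be bounded and $\Fc_s$-measurable, and let $g_1,g_2$ be bounded measurable functions of a path up to time $s$. By compatibility, the conditional expectations $\bar\xi,\bar g_1,\bar g_2$ of $\xi,g_1(\Xi),g_2(\Xi)$ given $\Fc^0_T$ are $\Fc_s$-measurable. Hence, for $N\in\{L,M\}$,
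\begin{align*}
\E\big[(N_t-N_s)\,\xi\,g_1(\Xi^1)g_2(\Xi^2)\big]&=\E\big[(N_t-N_s)\,\xi\,\bar g_1\bar g_2\big]=0,\\
\E\big[(M^1_t-M^1_s)\,\xi\,g_1(\Xi^1)g_2(\Xi^2)\big]&=\E\big[(M_t-M_s)\,\bar\xi\,g_1(\Xi)\bar g_2\big]=0.
\end{align*}
So $L$, $M$, $M^1$ and, by symmetry, $M^2$ are martingales on the extended space. Assumption \ref{ass:X} therefore holds for the pair $(X,X^1)$ with $\Gc=\Fc^0_T$. It also holds for the pair $(X^1,X^2)$ with $\Gc=\Fc$, and with the same flow $\mu$. With this second choice, $U$ is automatically $\Gc$-measurable, and Theorem \ref{thm:IW} gives the following result.

\begin{corollary}\label{cor:copies}
In this setting, let $U$ satisfy Assumption \ref{ass:U} without the requirement of $\Gc$-measurability. Then \eqref{eq:IW} holds for $\mu_t=\mathcal L(X_t|\Fc^0_T)$, with $(X,M,\hat X)$ replaced by $(X^1,M^1,X^2)$ and $\E^0$ replaced by $\E[\,\cdot\,|\Fc]$.
\end{corollary}

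In particular, the field may be driven by both the common and the idiosyncratic noise, as in the Brownian setting of \cite{dRP}.

\subsubsection{A field with a discontinuous second derivative}\label{sec:counter}

Let $d=T=1$, and let $\chi$ be smooth, supported in $(-1,1)$, with $\chi''(0)=1$. For a bounded sequence $c=(c_n)_{n\ge2}$, set
\[
F_c(x):=\sum_{n\ge2}c_n\,16^{-n}\chi\big(4^n(x-2^{-n})\big).
\]
The terms have disjoint supports, and $F_c(x)=O(x^4)$, $F_c'(x)=O(x^2)$ near $0$. So $F_c$ is twice differentiable everywhere, with $F_c''(0)=0$ and $F_c''(2^{-n})=c_n$. The functions $F_c,F_c',F_c''$ are bounded by a multiple of $\sup_n|c_n|$, and $F_c''$ is continuous if and only if $c_n\to0$.

Let $L$ be a Brownian motion, $U_0=0$, $D=0$, $\phi=0$, and
\[
\psi_t(m):=\int F_{\gamma(t)}\dd m,\qquad\gamma_n(t):=\frac{\sqrt2\,\sin(n\pi t)}{\sqrt{\log n}}.
\]
Since $\gamma_n\to0$ uniformly, (IW1) and (IW2) hold. The field is $U_t(m)=\int F_{c(t)}\dd m$, where $c_n(t):=\int_0^t\gamma_n\dd L$, so that $\delta_mU_t(m,x)=F_{c(t)}(x)$ and $\delta_m^2U=0$.

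As $\langle c_n\rangle_1=1/\log n$, we have $\PP[\sup_t|c_n(t)|>2]\le2n^{-2}$. By the Borel--Cantelli lemma, $\sup_{n,t}|c_n(t)|<\infty$ a.s. Thus $U'$ and $U''$ exist everywhere and are a.s.\ bounded, and $U$ meets all the hypotheses of \cite[Theorem 4.2]{FTT}.

However, the $c_n(1)$ are independent centered Gaussian variables with variances $1/\log n$, so $\sum_n\PP[c_n(1)>1]=\infty$. Hence $c_n(1)>1$ infinitely often, and $\partial_x^2\delta_mU_1$ is a.s.\ discontinuous at $x=0$. No other version of $U_1$ is in $\Cc^2$: for such a version, $x\mapsto U_1(\delta_{\{x\}})$ would be twice continuously differentiable, and a.s.\ equal to $F_{c(1)}$ on the rationals, hence everywhere.

\section{Appendix: Proof of Lemmas \ref{lem:DCT} and \ref{lem:Taylor}}

\begin{proof}[Proof of Lemma \ref{lem:DCT}]
Write $Z=Z_0+B+N$, fix $k\ge1$, and let $G^n$ be $H^n-H$ truncated at the levels $\pm2kh$. A continuous local martingale started at $0$ vanishes a.s.\ on the event where its bracket does. Hence $I_n-I=\int_0^TG^n\dd Z$ a.s.\ on $\{\Gamma\le k\}\in\Gc$. By the Burkholder--Davis--Gundy inequality,
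\[
\E\big[\mathbf 1_{\{\Gamma\le k\}}\E^0|I_n-I|\big]=\E\big[\mathbf 1_{\{\Gamma\le k\}}|I_n-I|\big]
\le C\,\E\Big[\int_0^T|G^n|\,|\dd B|+\Big(\int_0^T|G^n|^2\dd\langle N\rangle\Big)^{1/2}\Big].
\]
The variable in the last expectation tends to $0$ a.s.\ and is at most $2kh_T\|Z\|$, so the expectation tends to $0$. The same estimate shows that $I_n$ and $I$ are integrable on $\{\Gamma\le k\}$. It remains to let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Taylor}]
(i) Apply \eqref{eq:mv1} and \eqref{eq:mv2} to $\xi_0=\xi+\lambda\eta$ and $\xi_1=\xi+\lambda'\eta$, divide by $\lambda'-\lambda$, and let $\lambda'\to\lambda$. Since $|f'(m,x)|\le|f'(m,0)|+C|x|$ for $m\in K$, dominated convergence gives
\[
\frac{\dd}{\dd\lambda}f(m^\lambda)=\E\big[\eta\cdot f'(m^\lambda,\xi+\lambda\eta)\big],\qquad
\frac{\partial}{\partial\lambda}f'(m^\lambda,x)=\E\big[\partial_x\partial_{\hat x}\delta_m^2f(m^\lambda,x,\hat\xi+\lambda\hat\eta)\,\hat\eta\big].
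\]
So $(\lambda,x)\mapsto f'(m^\lambda,x)$ has bounded continuous partial derivatives, and we may differentiate the first identity under the expectation. By independence,
\[
\frac{\dd^2}{\dd\lambda^2}f(m^\lambda)=\E\Big[\eta\cdot f''(m^\lambda,\xi+\lambda\eta,\hat\xi+\lambda\hat\eta)\binom{\eta}{\hat\eta}\Big],
\]
which is continuous in $\lambda$. The claim is Taylor's formula on $[0,1]$ with integral remainder.

(ii) Take $\xi\sim m$ and a deterministic unit vector $\eta$ in (i). This gives $|\int f'(m,z)\,m(\dd z)|\le3C$. The bound follows because $f'(m,\cdot)$ is $C$-Lipschitz.
\end{proof}

\end{document}
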